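\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{0.4cm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ini}{\operatorname{in}}

\title{A Short Proof of the Analytic Classification of Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center} 2020 Mathematics Subject Classification: 14H20 (primary),
32S05, 32S65 (secondary)\end{center}

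\begin{center} keywords: plane curves, normal forms, holomorphic flows.\end{center}

\begin{abstract}
We give a short proof of the theorems of Hernandes and Rodrigues Hernandes that
classify germs of reduced plane curves, with any number of branches, up to
analytic equivalence. One application of the chain rule leads to the invariance
of the values of differentials and to both the existence and the uniqueness of
the normal forms.
\end{abstract}

\section{Introduction}

Two germs of reduced curves at the origin of $\C^2$ are \textit{equisingular} if
a germ of homeomorphism of the plane carries one onto the other, and
\textit{analytically equivalent} if a germ of biholomorphism does so. Finitely
many integers decide the first relation, namely the characteristic exponents of
the branches and their intersection multiplicities. The second relation has
continuous moduli. To describe them, one looks for the coefficients of the
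Puiseux series that a change of coordinates can remove, and then has to show
that the remaining ones are essentially invariants.

Let us recall the steps of this program that are closest to our subject.

In 1965, Ebey (see \cite{ebey}) removed terms from parameterizations in order to
classify several families of branches. Zariski took up the question in his
lectures of 1973 (see \cite{zariski}), and in 1979 Granger (see \cite{granger})
treated the ordinary multiple point. The irreducible case was settled in 2011 by
Hefez and Hernandes (see \cite{HH}), who read off the removable terms from the
values of K\"ahler differentials. Together with Rodrigues Hernandes they solved
the case of two branches in 2015 (see \cite{HHR}).

In 2017, Fortuny Ayuso (see \cite{fortuny}) had the idea of removing a term from
a branch by the flow of the vector field dual to a differential form. To control
this flow he compares its Taylor series, by induction, with that of an auxiliary
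flow preserving the branch, and then changes the parameter twice. Fortuny Ayuso
and Rib\'on (in 2020, see \cite{FR}) developed the idea into a new solution of
the irreducible case, following the field and the branch through a sequence of
blow-ups. They also make use of the logarithm of a unipotent diffeomorphism.

Curves with any number of branches were classified by Hernandes and Rodrigues
Hernandes in \cite{HR}, published in 2024. For the existence of their normal
forms they compute tangent spaces to orbits of jets and apply the Complete
Transversal Theorem of \cite{BKP}, whose hypothesis is checked as in \cite{HHR}.
For the uniqueness they give a separate argument, with the orbits of an
auxiliary unipotent group and an exchange among fibers of a set of values. More
recently, elimination criteria for branches in higher dimension were obtained in
\cite{HRR}.

The purpose of this paper is to prove the main results of \cite{HR}, Theorems
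5.8 and 5.10 there, in full and by a shorter route. To a vector field $\xi$ and
a parameterized branch $\varphi$ we attach the determinant
$\det(\varphi',\xi\circ\varphi)$. Suitably normalized, it is the velocity of the
Puiseux series of $\varphi$ under the flow of $\xi$. By the chain rule, its
initial term does not change when $\varphi$ and $\xi$ are moved together by one
of the unipotent changes of coordinates under consideration. But \emph{a flow
preserves its own vector field}. So the initial term of the velocity is constant
in time, and is therefore the initial term of the total displacement. This
argument looks at one branch at a time, and the branches interact only through
linear algebra in $\C^r$. It needs no complete transversals, tangent spaces to
orbits, blow-ups, expansions of the flow or structure theory of value semigroups.
Beyond the existence of parameterizations, we quote only that a reduced curve has
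a conductor and that a holomorphic vector field has a holomorphic flow.

The statements, the block form and the invariant $\Lambda_{\G}$ are those of
\cite{HR}, as are the elementary steps of truncating at the conductor and
splitting off the homotheties, which for branches go back to \cite{zariski}. The
use of flows and logarithms comes from \cite{fortuny} and \cite{FR}, where
versions of Proposition \ref{flow} for a singular branch can be found. Making the
pivot coordinates vanish is the classical way to choose a point in an orbit of a
unipotent group (see \cite[Section 3.1]{CG}). What we contribute is the proof of
Proposition \ref{flow} by invariance, and the deduction from it of the whole
classification for any number of branches.

Section 2 fixes the notation and contains the linear algebra. In Section 3 we
describe the groups involved. The central computation is in Section 4 (Lemma
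\ref{chain} and Proposition \ref{flow}). In Section 5 we obtain the unique
$\G$-normal form (Theorem \ref{Gnormal}) and the criterion for analytic
equivalence (Theorem \ref{Anormal}). Section 6, which is not needed for the
proofs, illustrates them in some particular cases.

\section{Analytic equivalence and sets of values}

Let $\M=\langle X,Y\rangle\subset\C\{X,Y\}$ and $I=\{1,\ldots,r\}$. We write
$j^k$ for the $k$-jet at the origin, a prime for $d/dt$, and $\ini(z)$ for the
nonzero term of least order of $z\in\C\{t\}$, with $\ini(0)=0$. The {\it value}
of $z=(z_1,\ldots,z_r)\in\C\{t\}^r$ is
$\nu(z)=({\rm ord}\,z_1,\ldots,{\rm ord}\,z_r)$, where ${\rm ord}\,0=\infty$.

A {\it multigerm} $\varphi=[\varphi_1,\ldots,\varphi_r]$ is a list of primitive
parameterizations $\varphi_i:(\C,0)\to(\C^2,0)$ of the $r$ distinct branches of a
reduced curve. The order $n_i$ of $\varphi_i$ is the multiplicity of the $i$-th
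branch. The group $\A={\rm Diff}(\C,0)^r\times{\rm Diff}(\C^2,0)$ of germs of
biholomorphisms acts on multigerms by
$$(\rho,\sigma)\cdot\varphi=[\sigma\circ\varphi_1\circ\rho_1^{-1},\ldots,
\sigma\circ\varphi_r\circ\rho_r^{-1}],\qquad \rho=(\rho_1,\ldots,\rho_r).$$
A branch determines its primitive parameterization up to a change of parameter.
Hence two curves are analytically equivalent exactly when their multigerms are
$\A$-equivalent after a permutation of the branches.

Put $\varphi^*(f)=(f\circ\varphi_1,\ldots,f\circ\varphi_r)$. The local ring of the
curve is $\mathcal{O}=\varphi^*(\C\{X,Y\})\subseteq\C\{t\}^r$, and
$\Gamma=\nu(\mathcal{O})$ is an $\A$-invariant. The existence of the conductor of
$\mathcal{O}$ in its normalization (see \cite[Section I.3.4]{GLS}) means that
$t^{\kappa}\C\{t\}^r\subseteq\mathcal{O}$ for some $\kappa\in\mathbb{N}$.
Multiplying by the square of a linear form that vanishes on no tangent line of
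the curve, we get
\begin{equation}\label{conductor}
t^d\,\C\{t\}^r\subseteq\varphi^*(\M^2),\qquad d=\kappa+2\max_{i\in I} n_i .
\end{equation}
Changes of coordinates preserve $\M^2$ and changes of parameter preserve
$t^d\C\{t\}$, so the same $d$ serves for the whole $\A$-orbit of $\varphi$.

The next definition is taken from \cite[Proposition 5.3 and Definition 5.6]{HR}.

\begin{definition}\label{Lk}
Let $\mathcal{I}\subseteq\C\{t\}^r$ be a vector subspace and $k\geq1$. For
$\emptyset\neq J\subseteq I$, the $J$-{\bf fiber} of $\underline{k}=(k,\ldots,k)$
is
$$F_J(\underline{k})=\{\lambda\in\nu(\mathcal{I});\ \lambda_i=k\ \mbox{for}\ i\in J
\ \mbox{and}\ \lambda_i>k\ \mbox{for}\ i\notin J\}.$$
Consider the sets $L\subseteq I$ for which there is a family $(J_l)_{l\in L}$ of
subsets of $I$ with
$$F_{J_l}(\underline{k})\neq\emptyset\quad\mbox{and}\quad
l\in J_l\setminus\bigcup_{i\in L\setminus\{l\}}J_i\qquad\mbox{for all}\ l\in L.
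\eqno(\star)$$
Among those of greatest cardinality, $L_k$ is the one whose characteristic vector
is lexicographically greatest.
\end{definition}

The sets $L_k$ depend only on $\nu(\mathcal{I})$. To interpret them we use the
vector space
$$V_k=\{q\in\C^r;\ j^kw=q\,t^k\ \mbox{for some}\ w\in\mathcal{I}\}.$$

\begin{lemma}\label{pivot}
The projection $V_k\to\C^{L_k}$, $q\mapsto(q_l)_{l\in L_k}$, is an isomorphism.
\end{lemma}
\Dem We have $F_J(\underline{k})\neq\emptyset$ exactly when $J$ is the support of
a vector of $V_k$. The second conditions in $(\star)$, taken together, say that
$J_l\cap L=\{l\}$ for all $l\in L$. So $L$ satisfies $(\star)$ if and only if the
image of $V_k\to\C^L$ contains every coordinate axis, that is, if and only if the
coordinate functions $q_l$, $l\in L$, are linearly independent on $V_k$. Since
$q_1,\ldots,q_r$ span the dual of $V_k$, an independent subfamily of greatest
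cardinality is a basis of that dual.
\cqd

\section{Group actions}

Let $s$ be the number of distinct tangent lines of the curve. A linear map can
send any three distinct lines to the lines of slopes $0,\infty,1$. Therefore a
permutation of the branches, a linear change of coordinates and a rescaling of
the parameters bring any multigerm to the following shape.

\begin{definition}\label{block}
A multigerm $\varphi$ is in {\bf block form} if $I$ is divided into consecutive
nonempty intervals $B_1,\ldots,B_s$, the {\bf blocks}, with distinct slopes
$\theta_1,\ldots,\theta_s$, such that $\theta_1=0$, $\theta_2=\infty$,
$\theta_3=1$ (as far as these exist) and $j^{n_i}\varphi_i=v_it^{n_i}$, where
$$v_i=(1,\theta_l)\ \ \mbox{for}\ i\in B_l,\ l\neq2,\qquad
v_i=(0,1)\ \ \mbox{for}\ i\in B_2.$$
\end{definition}

For $s=1$ we set $B_2=\emptyset$. In \cite{HR} the blocks and their members are
also sorted by multiplicity; our arguments apply with or without this convention.

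Let $\mathfrak{n}$ be the space of linear maps $(X,Y)\mapsto(\beta Y,0)$,
$\beta\in\C$, if $s=1$, and $\mathfrak{n}=\{0\}$ if $s\geq2$. In both cases its
elements kill every $v_i$. We identify a germ of holomorphic vector field
$\xi=\eta_1\partial_X+\eta_2\partial_Y$ with the map $(\eta_1,\eta_2)$ and define
$$\begin{array}{l}
\g=\{\xi;\ \xi(0)=0\ \mbox{and}\ D\xi(0)\in\mathfrak{n}\},\vspace{0.1cm}\\
G=\{\sigma\in{\rm Diff}(\C^2,0);\ D\sigma(0)\in{\rm Id}+\mathfrak{n}\},
\vspace{0.1cm}\\
\G=\{(\rho,\sigma)\in\A;\ \sigma\in G\ \mbox{and}\ j^1\rho_i=t\ \mbox{for all}\
i\in I\}.
\end{array}$$
The group $\G$ preserves block forms. In \cite{HR} it is called $\tilde{\A}_1$
for $s=1$ and $\A_1$ for $s\geq2$. By a {\it homothety} we mean an element
$h=(u_1t,\ldots,u_rt,(\alpha X,\gamma Y))\in\A$ such that
\begin{equation}\label{homothety}
u_i^{n_i}=\alpha\ \ \mbox{for}\ i\notin B_2,\qquad
u_i^{n_i}=\gamma\ \ \mbox{for}\ i\in B_2,\qquad
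\alpha=\gamma\ \ \mbox{if}\ s\geq3.
\end{equation}
As usual, the field $\sigma_*\xi$ is defined by
$(\sigma_*\xi)\circ\sigma=D\sigma\cdot\xi$.

\begin{lemma}\label{factor}
If $\varphi$ and $\psi=(\rho,\sigma)\cdot\varphi$ are in block form, then they
have the same multiplicities, blocks and slopes. Moreover, $\sigma_*\g=\g$ and
$(\rho,\sigma)=gh$, with $g\in\G$ and $h$ a homothety.
\end{lemma}
\Dem Put $S=D\sigma(0)$ and $u_i=\rho_i'(0)$. The leading term of $\psi_i$ is
$u_i^{-n_i}(Sv_i)t^{n_i}$. So the multiplicities and the blocks agree, and $S$
preserves each of the first $\min\{s,3\}$ tangent lines. This means that
$S(X,Y)=(\alpha X+\beta Y,\gamma Y)$, with $\beta=0$ if $s\geq2$ and
$\alpha=\gamma$ if $s\geq3$. Hence all the slopes agree and
$Sv_i=u_i^{n_i}v_i$, which gives (\ref{homothety}). The corresponding homothety
$h$ satisfies $(\rho,\sigma)h^{-1}\in\G$. Finally, $\sigma_*$ conjugates linear
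parts by $S$, and $S\mathfrak{n}S^{-1}=\mathfrak{n}$.
\cqd

Let $\xi\in\g$. As $\xi(0)=0$, the flow $\sigma_\tau=\exp(\tau\xi)$ is defined and
holomorphic in $(\tau,X,Y)$ on a neighborhood of $[0,1]\times\{0\}$ (see
\cite[Section 1]{IY}). Its linear part is
$e^{\tau D\xi(0)}={\rm Id}+\tau D\xi(0)$, so $\sigma_\tau\in G$. Differentiating
$\sigma_\tau\circ\sigma_\epsilon=\sigma_\epsilon\circ\sigma_\tau$ at $\epsilon=0$
gives
\begin{equation}\label{own}
(\sigma_\tau)_*\xi=\xi.
\end{equation}
Up to any finite order, every element of $G$ comes from a flow. This is classical
(see \cite[Section 3]{IY}), and we include the proof.

\begin{lemma}\label{log}
Given $\sigma\in G$ and $k\geq1$, there is $\xi\in\g$ with
$j^k\exp(\xi)=j^k\sigma$.
\end{lemma}
\Dem Write $j^1\sigma=(X+\beta Y,Y)$ and let $T$ be the automorphism
$f\mapsto f\circ\sigma$ of the finite dimensional algebra
$R=\C\{X,Y\}/\M^{k+1}$. The operator $T-1$ is nilpotent, because it sends a
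monomial to a combination of monomials of higher degree, or of equal degree and
higher exponent in $Y$. So $\delta=\log T=\sum_{m\geq1}(-1)^{m-1}(T-1)^m/m$ is a
finite sum, it is nilpotent, and $e^{\delta}=T$. The equality
$e^{\tau\delta}(f_1f_2)=e^{\tau\delta}(f_1)\,e^{\tau\delta}(f_2)$ is polynomial in
$\tau$ and holds for $\tau\in\mathbb{N}$, hence for all $\tau$. Its derivative at
$\tau=0$ says that $\delta$ is a derivation. As $\delta X\equiv\beta Y$ and
$\delta Y\equiv0$ modulo $\M^2$, polynomials representing $\delta X$ and
$\delta Y$ are the components of a field $\xi\in\g$ that induces $\delta$ on $R$.
The operators $T_\tau(f)=f\circ\exp(\tau\xi)$ on $R$ satisfy $T_0=1$ and
$dT_\tau/d\tau=T_\tau\delta$. Thus $T_1=e^\delta=T$.
\cqd

\section{Puiseux block form and flows}

A multigerm $\varphi$ in block form is a {\bf Puiseux block form} if
$$\varphi_i=(t^{n_i},z_i)\ \ \mbox{for}\ i\notin B_2,\qquad
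\varphi_i=(z_i,t^{n_i})\ \ \mbox{for}\ i\in B_2.$$
In this case we write $z(\varphi)=(z_1,\ldots,z_r)\in\C\{t\}^r$.

In any block form, the first component of $\varphi_i$ (the second, if $i\in B_2$)
is $t^{n_i}e_i(t)$ with $e_i(0)=1$. Exactly one change of parameter with
$j^1\rho_i=t$ turns this component into $t^{n_i}$, namely
\begin{equation}\label{root}
\rho_i=t\,e_i(t)^{1/n_i},\qquad\mbox{where}\ e_i(0)^{1/n_i}=1.
\end{equation}
So every block form is $\G$-equivalent to a Puiseux block form. Given a Puiseux
block form $\varphi$ and $\sigma\in G$, we denote by $\sigma\cdot\varphi$ the
Puiseux block form obtained in this way from
$[\sigma\circ\varphi_1,\ldots,\sigma\circ\varphi_r]$. By the uniqueness of the
$\rho_i$, {\it the Puiseux block forms $\G$-equivalent to $\varphi$ are exactly
the $\sigma\cdot\varphi$ with $\sigma\in G$.}

Notice that, for fixed $\varphi$, {\it the jet $j^k(\sigma\cdot\varphi)$ depends
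only on $j^k\sigma$.} Indeed, adding terms of $\M^{k+1}$ to $\sigma$ changes
$\sigma\circ\varphi_i$ only in orders $\geq(k+1)n_i$. Hence it changes $e_i$ only
in orders $\geq k$, and $\rho_i$ and $\rho_i^{-1}$ only in orders $\geq k+1$.

For a Puiseux block form $\varphi$ and $\xi\in\g$ we define
$w(\varphi,\xi)\in\C\{t\}^r$ by
\begin{equation}\label{w}
w_i(\varphi,\xi)=\pm\frac{\det(\varphi_i',\ \xi\circ\varphi_i)}{n_it^{n_i-1}},
\end{equation}
with the minus sign for $i\in B_2$ only. This is linear in $\xi$, and we put
$$\mathcal{I}_{\G}(\varphi)=\{w(\varphi,\xi);\ \xi\in\g\},\qquad
\Lambda_{\G}(\varphi)=\nu(\mathcal{I}_{\G}(\varphi)).$$
The determinant in (\ref{w}), multiplied by $dt$, is the pullback of
$\eta_2dX-\eta_1dY$ by $\varphi_i$. Here $\eta_2$ runs over $\M^2$, while $\eta_1$
runs over $\langle X^2,Y\rangle$ if $s=1$ and over $\M^2$ if $s\geq2$. Thus
$\mathcal{I}_{\G}$ is the fractional ideal of \cite[Section 5]{HR}, up to the
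signs, and $\Lambda_{\G}$ is the same set of values as there. From now on
$V_k(\varphi)$ and $L_k$ refer to $\mathcal{I}=\mathcal{I}_{\G}(\varphi)$.

\begin{lemma}\label{chain}
Let $\varphi$ and $\psi=(\rho,\sigma)\cdot\varphi$ be Puiseux block forms, where
$(\rho,\sigma)\in\A$. Then $\Lambda_{\G}(\psi)=\Lambda_{\G}(\varphi)$, so
$\varphi$ and $\psi$ have the same sets $L_k$. If $(\rho,\sigma)\in\G$, then
$$\ini w_i(\psi,\sigma_*\xi)=\ini w_i(\varphi,\xi)\qquad\mbox{for all}\
\xi\in\g\ \mbox{and}\ i\in I.$$
\end{lemma}
\Dem Since $\psi_i\circ\rho_i=\sigma\circ\varphi_i$, the matrix
$D\sigma(\varphi_i)$ sends $\varphi_i'$ to $\rho_i'\cdot(\psi_i'\circ\rho_i)$ and
$\xi\circ\varphi_i$ to $(\sigma_*\xi)\circ\psi_i\circ\rho_i$. Taking determinants,
$$w_i(\psi,\sigma_*\xi)\circ\rho_i=
\frac{\det D\sigma(\varphi_i)}{\rho_i'\cdot(\rho_i/t)^{n_i-1}}\;w_i(\varphi,\xi).$$
The fraction is a unit of $\C\{t\}$ and $\sigma_*\g=\g$ by Lemma \ref{factor},
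which proves the first assertion. If $(\rho,\sigma)\in\G$, then this unit has
constant term $1$ and $j^1\rho_i=t$, which proves the second.
\cqd

We now apply the lemma to the flow of $\xi$ itself.

\begin{proposition}\label{flow}
For every Puiseux block form $\varphi$, every $\xi\in\g$ and every $i\in I$,
$$\ini\big(z_i(\exp(\xi)\cdot\varphi)-z_i(\varphi)\big)=\ini w_i(\varphi,\xi).$$
\end{proposition}
\Dem Let $\sigma_\tau=\exp(\tau\xi)$ and $\varphi^\tau=\sigma_\tau\cdot\varphi$, so
that $\varphi_i^\tau\circ\rho_i^\tau=\sigma_\tau\circ\varphi_i$. By (\ref{root})
and the inverse function theorem, $\rho^\tau_i$, its inverse and $\varphi_i^\tau$
are holomorphic in $(\tau,t)$ near $[0,1]\times\{0\}$. Differentiating the last
equality with respect to $\tau$ and composing with $(\rho_i^\tau)^{-1}$, we get
$$\partial_\tau\varphi_i^\tau+\mu\cdot(\varphi_i^\tau)'=\xi\circ\varphi_i^\tau,
\qquad\mbox{where}\ \mu=(\partial_\tau\rho_i^\tau)\circ(\rho_i^\tau)^{-1}.$$
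The vector $\partial_\tau\varphi_i^\tau$ is $(0,\partial_\tau z_i(\varphi^\tau))$
for $i\notin B_2$ and $(\partial_\tau z_i(\varphi^\tau),0)$ for $i\in B_2$. Taking
the determinant with $(\varphi_i^\tau)'$ removes $\mu$ and gives, in both cases,
$\partial_\tau z_i(\varphi^\tau)=w_i(\varphi^\tau,\xi)$. Therefore, coefficient by
coefficient,
$$z_i(\varphi^1)-z_i(\varphi)=\int_0^1w_i(\varphi^\tau,\xi)\,d\tau.$$
By (\ref{own}) and Lemma \ref{chain}, the integrand
$w_i(\varphi^\tau,\xi)=w_i(\sigma_\tau\cdot\varphi,(\sigma_\tau)_*\xi)$ has initial
term $\ini w_i(\varphi,\xi)$ for every $\tau$. Hence so does the integral.
\cqd

\begin{corollary}\label{moves}
Let $\varphi$ be a Puiseux block form, $k\geq1$ and $q\in\C^r$. There is
$\sigma\in G$ with
$$j^kz(\sigma\cdot\varphi)=j^kz(\varphi)+q\,t^k$$
if and only if $q\in V_k(\varphi)$.
\end{corollary}
\Dem The left side depends only on $j^k\sigma$, so by Lemma \ref{log} it is enough
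to consider $\sigma=\exp(\xi)$ with $\xi\in\g$. For such a $\sigma$, Proposition
\ref{flow} shows that the equality is equivalent to $j^kw(\varphi,\xi)=q\,t^k$.
\cqd

\section{$\G$-Normal forms and analytic equivalence}

Let $\Sigma_{\Gamma,\Lambda_{\G}}$ be the set of Puiseux block forms with given
$\Gamma$ and $\Lambda_{\G}$. The multiplicities and the sets $L_k$ are constant on
it. By Lemma \ref{chain}, it contains every Puiseux block form that is
$\A$-equivalent to one of its members. In the next theorem, existence comes from
the surjectivity in Lemma \ref{pivot} and uniqueness from the injectivity.

\begin{theorem}[$\G$-{\sc normal form}]\label{Gnormal}
Every $\varphi\in\Sigma_{\Gamma,\Lambda_{\G}}$ is $\G$-equivalent to one and only
one multigerm $\psi=[\psi_1,\ldots,\psi_r]$ of the form
\begin{equation}\label{normal}
\psi_i(t)=\left\{\begin{array}{ll}
\Big(t^{n_i},\ \theta_lt^{n_i}+\displaystyle\sum_{j>n_i,\ i\notin L_j}a_{ij}t^j\Big)
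& \mbox{for}\ i\in B_l,\ l\neq2;\vspace{0.15cm}\\
\Big(\displaystyle\sum_{j>n_i,\ i\notin L_j}a_{ij}t^j,\ t^{n_i}\Big)
& \mbox{for}\ i\in B_2.
\end{array}\right.
\end{equation}
\end{theorem}
\Dem Take $d$ as in (\ref{conductor}). For $k=1,\ldots,d-1$ in turn, we modify
$\varphi$ as follows. By Lemma \ref{pivot} there is $q\in V_k(\varphi)$ such that
$-q_i$ is the coefficient of $t^k$ in $z_i(\varphi)$ for every $i\in L_k$. Replace
$\varphi$ by the multigerm $\sigma\cdot\varphi$ of Corollary \ref{moves}. This
removes those coefficients, and it changes neither the terms of order less than
$k$ nor, by Lemma \ref{chain}, any of the sets $L_j$.

After these steps $\psi=j^{d-1}\varphi$ has the form (\ref{normal}). By
(\ref{conductor}) there are $\eta_1,\eta_2\in\M^2$ with
$\psi_i-\varphi_i=(\eta_1\circ\varphi_i,\eta_2\circ\varphi_i)$ for all $i\in I$. So
$(X+\eta_1,Y+\eta_2)\in G$ carries $\varphi$ to $\psi$. We have used finitely many
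convergent changes of coordinates, and existence follows.

Suppose that $\psi\neq\tilde\psi$ both have the form (\ref{normal}) and are
$\G$-equivalent to $\varphi$. Then $\tilde\psi=\sigma\cdot\psi$ for some
$\sigma\in G$. If $k$ is the least order at which they differ, then
$j^kz(\tilde\psi)=j^kz(\psi)+q\,t^k$ with $q\neq0$. Corollary \ref{moves} gives
$q\in V_k(\psi)$, and (\ref{normal}) gives $q_i=0$ for all $i\in L_k$. By Lemma
\ref{pivot}, $q=0$, a contradiction.
\cqd

By (\ref{conductor}) we may prescribe $\varphi^*(\eta_1)$ and $\varphi^*(\eta_2)$
freely in $t^d\C\{t\}^r$, with $\eta_1,\eta_2\in\M^2$. Hence
$t^d\C\{t\}^r\subseteq\mathcal{I}_{\G}(\varphi)$ and $L_k=I$ for $k\geq d$. Fix any
$k_0$ such that $L_k=I$ for all $k>k_0$. The {\it parameter vector} of the
$\G$-normal form (\ref{normal}) is
$$p=(a_{1,n_1+1},\ldots,a_{1,k_0},\ \ldots,\ a_{r,n_r+1},\ldots,a_{r,k_0}),$$
where $a_{ij}=0$ for $i\in L_j$. It remains to let the homotheties act on it.

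\begin{theorem}[$\A$-{\sc normal form}]\label{Anormal}
Every $\varphi\in\Sigma_{\Gamma,\Lambda_{\G}}$ is $\A$-equivalent to a $\G$-normal
form $\psi\in\Sigma_{\Gamma,\Lambda_{\G}}$ whose parameter vector $p=(b_{ij})$
either is zero or has first nonzero coordinate $b_{i_0j_0}=1$. The set
$\{(i,j);\ b_{ij}\neq0\}$ depends only on the $\A$-orbit of $\varphi$.

If $p=0$, then $\psi_1=(t,0)$, $\psi_2=(0,t)$ and $\psi_i=(t,\theta_it)$ for
$3\leq i\leq r$.

If $p\neq0$, let $\tilde\psi\in\Sigma_{\Gamma,\Lambda_{\G}}$ be a $\G$-normal form
whose parameter vector $(\tilde b_{ij})$ has first nonzero coordinate
$\tilde b_{i_0j_0}=1$. Then $\tilde\psi$ is $\A$-equivalent to $\psi$ if and only if
$\tilde\psi_i$ and $\psi_i$ have the same tangent line for every $i$, and there are
$c,u_1,\ldots,u_r\in\C^*$ such that $b_{ij}=\chi_{ij}\tilde b_{ij}$ for all $i,j$,
according to the following table.
\begin{center}
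\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|l|l|l|c|}
\hline
Case & Branches & Condition & $\chi_{ij}$ & $\chi_{ij}$ as a power of $c$\\ \hline
$s\leq2$, $i_0\in B_1$ & $i\in B_1$ & $u_i^{n_i}=c$ & $u_i^j\,u_{i_0}^{-j_0}$ &
$c^{\frac{jn_{i_0}-j_0n_i}{n_in_{i_0}}}$\\
 & $i\in B_2$ & $u_i^{n_i}=u_{i_0}^{j_0}$ & $u_i^j\,c^{-1}$ &
$c^{\frac{jj_0-n_{i_0}n_i}{n_in_{i_0}}}$\\ \hline
$s=2$, $i_0\in B_2$ & $i\in I$ & $u_i^{n_i}=c$ & $u_i^j\,u_{i_0}^{-j_0}$ &
$c^{\frac{jn_{i_0}-j_0n_i}{n_in_{i_0}}}$\\ \hline
$s\geq3$ & $i\in I$ & $u_i^{n_i}=c=u_{i_0}^{j_0}$ & $u_i^j\,c^{-1}$ &
$c^{\frac{j-n_i}{n_i}}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}
\Dem By (\ref{homothety}), a homothety $h$ sends a Puiseux block form $\psi$ with
coefficients $b_{ij}$ to the Puiseux block form with the same slopes and with
coefficients
\begin{equation}\label{coef}
\tilde b_{ij}=\gamma u_i^{-j}b_{ij}\ \ \mbox{for}\ i\notin B_2,\qquad
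\tilde b_{ij}=\alpha u_i^{-j}b_{ij}\ \ \mbox{for}\ i\in B_2.
\end{equation}
It preserves the sets $L_j$ by Lemma \ref{chain}, so it sends $\G$-normal forms to
$\G$-normal forms. If two $\G$-normal forms $\psi$ and $\tilde\psi$ are
$\A$-equivalent, then Lemma \ref{factor} gives $\tilde\psi=g\cdot(h\cdot\psi)$ with
$g\in\G$, and the uniqueness in Theorem \ref{Gnormal} gives
$\tilde\psi=h\cdot\psi$. Thus {\it two $\G$-normal forms are $\A$-equivalent if and
only if a homothety carries one to the other.} In particular, their nonzero
coefficients occupy the same positions.

Consider the $\G$-normal form of $\varphi$. If its parameter vector is zero, then
every $n_i$ is $1$ because the parameterizations are primitive, and every block has
one element because the branches are distinct. This gives the stated lines.
Otherwise let $a_{i_0j_0}$ be the first nonzero coordinate. As $j_0>n_{i_0}$, we can
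choose $u_{i_0}$ with $u_{i_0}^{j_0-n_{i_0}}=a_{i_0j_0}$. Take
$\alpha=\gamma=u_{i_0}^{n_{i_0}}$ and any roots $u_i$, $i\neq i_0$, as in
(\ref{homothety}). By (\ref{coef}), this homothety turns $a_{i_0j_0}$ into $1$.

Finally, a homothety keeps $b_{i_0j_0}=1$ exactly when $u_{i_0}^{j_0}=\gamma$, if
$i_0\notin B_2$, or $u_{i_0}^{j_0}=\alpha$, if $i_0\in B_2$. Put $c=\alpha$ in the
first case and $c=\gamma$ in the second. Substituting in (\ref{homothety}) and
(\ref{coef}) gives the table. When $s=2$ and $i_0\in B_2$, the branches $i\in B_1$
impose no restriction, either in (\ref{coef}) or in the table, since they precede
$i_0$ and so $b_{ij}=\tilde b_{ij}=0$.
\cqd

\begin{remark}
The last column of the table is the notation of \cite[Theorem 5.10]{HR}; the numbers
$u_i$ specify which roots are meant on each branch. The equality of the tangent
lines is left implicit there. It is automatic for $s\leq3$, because $\Gamma$
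determines the blocks: $i$ and $l$ lie in different blocks exactly when some
$\lambda\in\Gamma$ has $\lambda_i=n_i$ and $\lambda_l>n_l$. For $s\geq4$ it has to be
required, as $\theta_4,\ldots,\theta_s$ are not coordinates of $p$.
\end{remark}

This solves the equivalence problem for curves. Fix an $\A$-normal form of the first
curve, and compute one of the second curve for each ordering of its branches in
blocks. The curves are analytically equivalent if and only if, for one of these
finitely many orderings, the invariants $\Gamma$ and $\Lambda_{\G}$ agree and the two
normal forms are equal or related as in Theorem \ref{Anormal}.

\section{Particular cases}

In examples it is convenient to have $L_k$ in closed form. By the proof of Lemma
\ref{pivot}, it indexes the lexicographically first basis of the dual of $V_k$
contained in $q_1,\ldots,q_r$. So $i\in L_k$ exactly when $q_i$ is not a linear
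combination of $q_1,\ldots,q_{i-1}$ on $V_k$, that is, when some vector of $V_k$ has
its first nonzero coordinate in position $i$. In terms of fibers,
\begin{equation}\label{minJ}
L_k=\{\min J;\ F_J(\underline{k})\neq\emptyset\}.
\end{equation}

\subsection{One and two branches}

For $r=1$, formula (\ref{minJ}) says that $L_k=\{1\}$ if $k\in\Lambda_{\G}$ and
$L_k=\emptyset$ otherwise. The $\G$-normal form is then
$(t^n,\sum_{j>n,\ j\notin\Lambda_{\G}}a_jt^j)$. For $r=2$, the term $t^k$ is removed
from the first branch when
$F_{\{1\}}(\underline{k})\cup F_{\{1,2\}}(\underline{k})\neq\emptyset$, and from the
second when $F_{\{2\}}(\underline{k})\neq\emptyset$. The translation of these forms
into the statements of \cite{HH} and \cite{HHR} is carried out in
\cite[Section 6.1]{HR}.

\subsection{Ordinary multiple points}

Suppose that $r=s\geq3$ and that all the branches are smooth. If $\xi$ is homogeneous
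of degree $k\geq2$, then $j^kw_i(\varphi,\xi)=\pm P(v_i)t^k$, where
$P=X\eta_2-Y\eta_1$ is an arbitrary binary form of degree $k+1$. Such a form can take
any prescribed values at $k+2$ pairwise independent vectors. Hence $L_k$ contains
every $i\leq\min\{k+2,r\}$, and the $\G$-normal form has the shape
$$\psi_1=(t,0),\qquad\psi_2=(0,t),\qquad
\psi_i=\Big(t,\ \theta_it+\sum_{j=2}^{i-3}a_{ij}t^j\Big)\ \ \mbox{for}\
3\leq i\leq r,$$
as in \cite{GP} and \cite[Section 6.2]{HR}.

For instance, let $r=5$. Only the quadratic part of $\xi$ contributes to $V_2$, so
$L_2=\{1,2,3,4\}$, while $L_k=I$ for $k\geq3$. The only coefficient left is $a_{52}$.
By Theorem \ref{Anormal}, each choice of $\theta_4$ and $\theta_5$ gives exactly two
$\A$-orbits, represented by $a_{52}=0$ and $a_{52}=1$.

\end{document}
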